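\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{ex}{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
\Large \textbf{Formal Fibers at Arbitrary Prime Ideals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be a complete local ring. Suppose we require that certain sets of prime ideals of $T$ each lie in a single formal fiber, and that certain ideals of $T$ be extended, with fewer than $|T|$ ideals involved in all. We show that some local ring with completion $T$ meets these requirements if and only if they can be met formally at the given primes, one set at a time. For equidimensional $T$ we prove the same principle for excellent rings, in every characteristic. This characterizes the semilocal formal fibers of local domains at arbitrary prime ideals. In equal characteristic zero, finitely many nonmaximal primes lie in one formal fiber of some excellent ring exactly when the singularities of $T$ at these primes are smoothly equivalent.
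\end{abstract}

\section{\textsc{Introduction}}

Let $A$ be a local ring with completion $T$. The formal fiber of $A$ at a prime ideal $\p$ is $\Spec(T\otimes_A\kappa(\p))$, which we identify with the set of primes $P$ of $T$ such that $P\cap A=\p$. We call $A$ a \emph{precompletion} of $T$, and we say that an ideal of $T$ is \emph{extended} from $A$ if it is generated by elements of $A$. The inverse problem for formal fibers fixes $T$ and asks which fibers its precompletions can have.

Lech \cite{Lech} determined when $T$ is the completion of a domain, and Loepp \cite{Loepp} did so for excellent domains of characteristic zero. Charters and Loepp \cite{CL} characterized the generic formal fibers with finitely many maximal elements. Countably many maximal elements are allowed in \cite{ALV,JKLMT}. Beyond the zero ideal, there are characterizations for minimal primes of reduced rings \cite{AKLLL} and for principal primes \cite{DJLPR,CSWW,BELPT}, and there are constructions that control the dimensions of fibers at primes of small height \cite{FJLMPS}. The question of controlling all formal fibers is raised in \cite{BELPT}. In each of these characterizations, $A_\p$ is a field or a discrete valuation ring. At a general prime, $A_\p$ can have any dimension and any singularity, and we know of no earlier characterization. In this paper we solve the problem for arbitrary primes, provided that fewer than $|T|$ ideals are prescribed.

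Call a set \emph{small} if its cardinality is less than $|T|$. If $\dim T>0$, then every countable set is small.

\begin{defin}
A \emph{pattern} in $T$ consists of a family $(C_j)_{j\in J}$ of nonempty sets of nonmaximal primes, called \emph{classes}, and a set $\cI$ of ideals, such that $J$, $\cI$ and $\cP=\bigcup_j C_j$ are small. A precompletion $A$ \emph{realizes} the pattern if each class lies in one formal fiber of $A$ and each ideal in $\cI$ is extended from $A$.

A \emph{model} for a class $C_j$ consists of a complete local ring $W$, ideals $I_W\subseteq W$ for $I\in\cI$, and, for each $P\in C_j$, flat local homomorphisms
\[
W\longrightarrow E_P\longleftarrow T_P
\]
to a complete local ring $E_P$, such that $I_WE_P=IE_P$ for all $I\in\cI$.
\end{defin}

If $A$ realizes the pattern and $C_j$ lies over $\p$, then $W=\widehat{A_\p}$ and $E_P=\widehat{T_P}$ give a model. In Section \ref{main} we prove the converse:
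\begin{quote}
\emph{A pattern is realized if and only if each of its classes has a model.}
\end{quote}
The condition involves only the completed local rings of $T$ at the primes of one class, together with the ideals induced there. No compatibility is required among the maps in a model, or among the models of different classes, even when the primes contain one another. We can also make the fiber through $Q$ a single point for every prime $Q$ not contained in a member of $\cP$. The results of \cite{CL} correspond to taking $W$ to be a prime field.

From this we obtain necessary and sufficient conditions for $T$ to be the completion of a domain having a prime $\p$ for which both $\p T$ and the formal fiber at $\p$ are prescribed. For instance, a nonzero ideal of positive dimension in $k[[x_1,\dots,x_d]]$ is extended from a prime of some precompletion if and only if it is unmixed and generically a complete intersection.

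In Section \ref{excellent} we ask that $A$ be excellent. For equidimensional $T$, in any characteristic, we show that this is possible exactly when the maps in the models can be chosen regular (with $E_P=\widehat{T_P}$ in the $F$-finite case). If $T$ contains $\mathbb Q$, the condition has an intrinsic form. Finitely many nonmaximal primes lie in one formal fiber of an excellent precompletion if and only if the rings $\widehat{T_P}$ become isomorphic after enlarging coefficient fields and adjoining power series variables.

As in \cite{H1,H2,Loepp,CL}, we build $A$ by a transfinite sequence of generic adjunctions. The new point is that we enlarge the models and not a subring of $T$. The ring $A$ consists of the elements of $T$ that eventually lie in all the models. A generic solution in $T$ of a linear system is, at every prime of a class, a generic solution of one and the same system over $W$. It therefore lies in a purely transcendental enlargement of $W$. In the excellent case with $F$-finite residue field we must also adjoin all the Frobenius components of such a solution, and we make them independent with a gap series in the style of Liouville.

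Rings are commutative with identity. Local rings are Noetherian, while quasi-local rings need not be. From now on $(T,M,k)$ is a complete local ring of positive dimension. We write $\kappa(P)$ for the residue field of $T_P$, and $\m_W$ and $\kappa_W$ for the maximal ideal and residue field of a local ring $W$. Standard facts on flatness and excellence are used as in \cite{Mat}.

\section{\textsc{The Construction}}\label{construction}

We will recognize precompletions by the following criterion of Heitmann \cite[Proposition 1]{H2}.

\begin{prop}\label{heitmann}
Let $(A,M\cap A)$ be a quasi-local subring of $T$. Suppose that $A\to T/M^2$ is surjective and that $\mathfrak aT\cap A=\mathfrak a$ for every finitely generated ideal $\mathfrak a$ of $A$. Then $A$ is Noetherian and $\hat A=T$.
\end{prop}

Fix a set $\Sigma\subseteq T$ of representatives for $k$ containing $0$. For $x\in M$, let $\Gamma_x$ be the set of sums $\sum_{i\ge1}c_ix^i$ with $c_i\in\Sigma$. The sums of two different sequences differ by a unit times a power of $x$, so they are distinct modulo any prime not containing $x$. Since $T$ embeds in $\prod_n T/M^n$, it follows that
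\[
|T/P|=|T|=|k|^{\aleph_0}
\]
for every nonmaximal prime $P$. Our first lemma is a version of the avoidance lemmas in \cite{H1,CL} that allows infinitely many primes.

\begin{lem}\label{avoid}
Let $\theta<|T|$ be an infinite cardinal, and let $\cP$ be a set of at most $\theta$ nonmaximal primes. For each $P\in\cP$, let $Z_P\subseteq T/P$ have at most $\theta$ elements. Then there is $\lambda\in M$ whose image in $T/P$ lies outside $Z_P$ for every $P\in\cP$.
\end{lem}

\begin{proof}
Write $M=(x_1,\dots,x_n)$. Let $\cP_i$ consist of those $P\in\cP$ for which $i$ is the least index with $x_i\notin P$. For $i=n,n-1,\dots,1$, choose $\lambda_i\in\Gamma_{x_i}$ so that $\lambda_i+\dots+\lambda_n$ avoids $Z_P$ for all $P\in\cP_i$. This excludes at most $\theta$ choices. Since $\lambda_1,\dots,\lambda_{i-1}\in P$ for $P\in\cP_i$, the element $\lambda=\lambda_1+\dots+\lambda_n$ works.
\end{proof}

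For the rest of this section we fix a pattern in which every class has a model. The letter $\theta$ denotes an infinite cardinal less than $|T|$ that is at least $|J|$, $|\cP|$ and $|\cI|$. The rings $E_P$ will never change, and we write $\ell_P$ for their residue fields. A prime belonging to several classes has one ring $E_P$ for each, but we suppress this in the notation. By faithful flatness, a model $W$ for $C_j$ is a subring of $\prod_{P\in C_j}E_P$.

\begin{defin}
An \emph{enlargement} of a model $W$ is a model $W'$ with $W\subseteq W'\subseteq\prod_P E_P$, $\m_{W'}=\m_WW'$ and $I_{W'}=I_WW'$. A \emph{system} $\cW=(W_j)_{j\in J}$ is a choice of a model for each class. It has \emph{size at most} $\theta$ if all the fields $\kappa_{W_j}$ have at most $\theta$ elements.
\end{defin}

We need three ways of changing a model.

\begin{lem}\label{models}
Let $W$ be a model for $C_j$.
\begin{enumerate}
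\item $W$ is an enlargement of a model whose residue field has at most $\theta$ elements.
\item Let $y_1,\dots,y_h\in\prod_PE_P$ have residues that are algebraically independent over $\kappa_W$ in every $\ell_P$. Then $W$ has an enlargement that contains these elements and has residue field $\kappa_W(y_1,\dots,y_h)$.
\item Every chain of enlargements of $W$ has a common enlargement whose residue field is the union of their residue fields.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with finite generating sets for $\m_W$ and for the ideals $I_W$. Close this set under ring operations, under inverses of units, and under adding the entries of a finite generating set for the $W$-module of relations among any finite tuple. The result is a quasi-local subring $W_0$ with $|W_0|\le\theta$. By the equational criterion, $W$ is faithfully flat over $W_0$. Hence $W_0$ is Noetherian, and its completion is the required model.

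(2) By independence, $Y_i\mapsto y_i$ defines local homomorphisms
\[
W[Y_1,\dots,Y_h]_{\m_W[Y]}\longrightarrow E_P.
\]
The ring $E_P$ is flat over $W$, and the source becomes a field modulo $\m_W$. So these maps are flat by the fiberwise criterion \cite[IV, 11.3.10.1]{EGA}. Take the completion of the source.

(3) The union of the chain is quasi-local, and each $E_P$ is faithfully flat over it. So it is Noetherian, and we take its completion.
\end{proof}

The next lemma is the step in which one element of $T$ is made to serve all the primes of all the classes.

\begin{lem}\label{key}
Let $\cW$ be a system of size at most $\theta$. For each $j$ and each $P\in C_j$, let $\Phi_P\colon E_P^s\to E_P^{h_j}$ be a surjective affine map. Then there are $\lambda\in T^s$ and an enlargement $\cW'$ of size at most $\theta$ such that
\[
(\Phi_P(\lambda))_{P\in C_j}\in (W_j')^{h_j}\quad\text{for every }j.
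\]
\end{lem}

\begin{proof}
Let $K_P\subseteq\ell_P$ be the field generated by $\kappa_{W_j}$ and the residues of the coefficients of $\Phi_P$. At most $\theta$ elements of $T/P$ are algebraic over any finitely generated extension of $K_P$. By Lemma \ref{avoid}, we can therefore choose $\lambda_1,\dots,\lambda_s$ in turn so that their residues are algebraically independent over every $K_P$. The reduction of $\Phi_P$ is a surjective affine map defined over $K_P$. So the residues of the coordinates of $\Phi_P(\lambda)$ are algebraically independent over $\kappa_{W_j}$, and Lemma \ref{models}(2) applies.
\end{proof}

\begin{defin}
For a system $\cW$, let $A(\cW)$ be the ring of all $t\in T$ whose image in $\prod_{P\in C_j}E_P$ lies in $W_j$ for every $j$.

Let $x+N$ be a coset of a submodule of $T^r$. We say that it is \emph{defined over} $\cW$ if, for every $j$, there is a coset $y+N'$ of a submodule of $W_j^r$ such that
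\[
x+NE_P=y+N'E_P\quad\text{for all }P\in C_j.
\]
\end{defin}

The ring $A(\cW)$ is quasi-local with maximal ideal $M\cap A(\cW)$, because a unit of $T$ that lies in $W_j$ is a unit of $W_j$. This ring grows when $\cW$ is enlarged, and a coset defined over $\cW$ is defined over every enlargement.

\begin{lem}\label{point}
Suppose $x+N\subseteq T^r$ is defined over a system $\cW$ of size at most $\theta$. Then it meets $A(\cW')^r$ for some enlargement $\cW'$ of size at most $\theta$.
\end{lem}

\begin{proof}
Let $n_1,\dots,n_s$ generate $N$. For each $j$, take $y$ and $N'$ as in the definition, and let $m_1,\dots,m_h$ be a minimal generating set of $N'$. By flatness it is also a minimal generating set of $N'E_P=NE_P$. Expressing $x-y$ and the $n_i$ in terms of the $m_l$ gives an affine map $\Phi_P\colon E_P^s\to E_P^h$ such that
\[
x+\sum_i\lambda_in_i=y+\sum_l\Phi_P(\lambda)_l\,m_l\qquad(\lambda\in E_P^s).
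\]
The $n_i$ generate $NE_P$ and the $m_l$ generate it minimally. Hence $\Phi_P$ is surjective modulo the maximal ideal, and so it is surjective. Take $\lambda$ and $\cW'$ from Lemma \ref{key}. For each $j$, the right-hand side then comes from a single element of $(W'_j)^r$. Thus $x+\sum\lambda_in_i\in A(\cW')^r$.
\end{proof}

Repeating this step for every coset produces the ring we want.

\begin{lem}\label{build}
Let $\cW_0$ be a system of size at most $\theta$. There is a chain of enlargements $(\cW_\beta)_{\beta<|T|}$ such that $A=\bigcup_\beta A(\cW_\beta)$ has the following properties.
\begin{enumerate}
\item $A$ is a precompletion of $T$.
\item The map $A\to T/\mathfrak b$ is surjective for every ideal $\mathfrak b$ not contained in a member of $\cP$.
\item If a submodule $N\subseteq T^r$ is defined over some $\cW_\beta$, then it is generated by $N\cap A^r$.
\item The primes in $C_j$ have a common contraction $\p_j$ to $A$, and $\p_jE_P\subseteq\m_WE_P$ for all $P\in C_j$, where $W$ is the model for $C_j$ in $\cW_0$.
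\end{enumerate}
\end{lem}

\begin{proof}
There are $|T|$ cosets of submodules of the modules $T^r$. List them in a sequence of length $|T|$ in which each occurs cofinally often. If the coset with index $\beta$ is defined over $\cW_\beta$, obtain $\cW_{\beta+1}$ from Lemma \ref{point}. Otherwise put $\cW_{\beta+1}=\cW_\beta$. At limit ordinals use Lemma \ref{models}(3). The system $\cW_\beta$ has size at most $\theta+|\beta|<|T|$, so the recursion never stops. By construction,
\begin{equation}\label{meets}
\text{every coset defined over some $\cW_\beta$ meets $A^r$.}
\end{equation}

For $\mathfrak b$ as in (2) we have $\mathfrak bE_P=E_P$ for all $P$. So every coset of $\mathfrak b$ is defined over $\cW_0$, and (2) follows. In particular, $A\to T/M^2$ is surjective.

Suppose $a_1,\dots,a_r,c\in A$ and $c\in(a_1,\dots,a_r)T$. Choose $\beta$ so that these elements lie in $A(\cW_\beta)$. The equation $\sum a_iX_i=c$ is solvable in each $E_P$, and hence in each model of $\cW_\beta$, by faithful flatness. By flatness, its solution set over $E_P$ is obtained by extending scalars from its solution set over $T$, and also from its solution set over the model. So the solution set over $T$ is defined over $\cW_\beta$. By \eqref{meets}, $c\in(a_1,\dots,a_r)A$. Proposition \ref{heitmann} now gives (1).

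Let $N$ be as in (3), and let $n\in N$. Since $ME_P=E_P$, we have $n+MNE_P=NE_P$. So $n+MN$ is defined over $\cW_\beta$ and meets $A^r$. Nakayama's Lemma gives (3).

Finally, an element of $A(\cW_\beta)$ lies in $P\in C_j$ exactly when its image in the model for $C_j$ lies in the maximal ideal. This does not depend on $P$, and that maximal ideal is generated by $\m_W$. This proves (4).
\end{proof}

\section{\textsc{The Main Theorem and Corollaries}}\label{main}

We can now prove the local-global principle.

\begin{thm}\label{principle}
A pattern in $T$ is realized by a precompletion if and only if each of its classes has a model. Given models $W_j$, the precompletion $A$ can be chosen so that the following hold.
\begin{enumerate}
\item If a prime $Q$ of $T$ is not contained in a member of $\cP$, then $A/(Q\cap A)=T/Q$, and $Q$ is the only point of its formal fiber.
\item If $\p_j$ is the contraction of $C_j$, then $\p_jE_P\subseteq\m_{W_j}E_P$ for all $P\in C_j$. In particular, $\hgt\p_j\le\dim W_j$.
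\end{enumerate}
\end{thm}

\begin{proof}
Suppose $A$ realizes the pattern and $C_j$ lies over $\p$. Then $W=\widehat{A_\p}$, $E_P=\widehat{T_P}$ and $I_W=(I\cap A)W$ form a model.

Conversely, shrink the given models by Lemma \ref{models}(1) and apply Lemma \ref{build}. Each $I\in\cI$ is defined over $\cW_0$, so it is extended from $A$, and each class lies in one fiber. For $Q$ as in (1), the ring $A/(Q\cap A)$ equals $T/Q$ and so is complete. Its completion is $T/(Q\cap A)T$, and hence $Q=(Q\cap A)T$ is the whole fiber. The inclusion in (2) is Lemma \ref{build}(4). The bound follows because faithfully flat extension preserves the height of an ideal.
\end{proof}

The smallness hypothesis cannot be dropped. The set of all height one primes of $\mathbb C[[x,y]]$ has the model $W=\mathbb Q$. If it lay in one formal fiber, that would be the generic fiber. This is impossible, since a nonzero nonunit of $A$ lies in some height one prime.

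We next prescribe formal fibers of domains exactly. With one index $j$ and a finite set $C_j$, the following theorem characterizes the semilocal formal fibers at arbitrary nonzero, nonmaximal primes.

\begin{thm}\label{fibers}
Let $J$ be nonempty. For $j\in J$, let $I_j$ be a nonzero ideal of $T$, and let $C_j$ be a nonempty set of pairwise incomparable nonmaximal primes. Assume that $J$ and $\bigcup C_j$ are small, and that $I_j\not\subseteq P$ whenever $P\in C_l$ and $l\ne j$. Then $T$ is the completion of a local domain $A$ with primes $\p_j$ such that $\p_jT=I_j$ and the formal fiber at $\p_j$ has set of maximal elements $C_j$ if and only if the following conditions hold.
\begin{enumerate}
\item No nonzero element of the prime subring of $T$ is a zerodivisor, and each $I_j$ contains a nonzerodivisor.
\item Each associated prime of $T/I_j$ is contained in a member of $C_j$.
\item For each $j$ there are a complete local ring $W_j$ and flat local homomorphisms $W_j\to\widehat{T_P}$, for $P\in C_j$, with $\m_{W_j}\widehat{T_P}=I_j\widehat{T_P}$.
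\end{enumerate}
\end{thm}

\begin{proof}
Suppose $A$ exists. By flatness, nonzero elements of $A$ are nonzerodivisors on $T$, and the associated primes of $T/\p_jT$ lie over $\p_j$. This gives (1) and (2). For (3), take the completion of $A_{\p_j}$.

Now assume the three conditions. Consider the pattern whose ideals are the $I_j$ and whose classes are the $C_j$ together with $C_0=\Ass T$. By (1), the primes in $C_0$ are nonmaximal and contain no $I_j$, and the prime subring is a domain whose fraction field maps to $T_Q$ for each $Q\in C_0$. This field is a model for $C_0$. Each $W_j$ is a model for $C_j$, since $I_l$ generates the unit ideal at the primes of $C_j$ when $l\ne j$. Let $A$ be given by Theorem \ref{principle}.

The contraction of $C_0$ vanishes in $T_Q$ for all $Q\in\Ass T$. So it is zero, and $A$ is a domain. Similarly, $\p_jT_P\subseteq I_jT_P$ for all $P\in C_j$, so $\p_j\subseteq I_j$ by (2). Since $I_j$ is extended and is contained in the members of $C_j$, we get $\p_jT=I_j$.

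Let $Q$ be a prime over $\p_j$. It contains $I_j$, so it is not contained in a member of any class other than $C_j$. If it were contained in no member of $C_j$, it would be the only point of its fiber. This is absurd, because the fiber contains $C_j$. So the maximal elements of the fiber are the members of $C_j$.
\end{proof}

On the regular locus, the third condition becomes numerical. We call an ideal \emph{unmixed} if all its associated primes have the same height.

\begin{cor}\label{regular}
Suppose $T$ contains a field and $T_P$ is regular for all $P\in C_j$. Then condition (3) of Theorem \ref{fibers} holds for $j$ if and only if the ideals $I_jT_P$, for $P\in C_j$, are generated by regular sequences of a common length.

In particular, let $T$ be a power series ring over a field, and let $I\ne0$ be an ideal with $\dim T/I>0$. Then $I=\p T$ for a prime $\p$ of some precompletion if and only if $I$ is unmixed and $T_P/IT_P$ is a complete intersection for all $P\in\Ass(T/I)$.
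\end{cor}

\begin{proof}
If (3) holds, then $W_j$ is regular by flat descent. A regular system of parameters of $W_j$ becomes a regular sequence generating $I_j\widehat{T_P}$. So $I_jT_P$ is generated by a regular sequence of length $\dim W_j$. Conversely, let $F$ be the prime field. A regular sequence of length $h$ in the maximal ideal of $T_P$ defines a flat map $F[[X_1,\dots,X_h]]\to\widehat{T_P}$.

For the last statement, suppose $I=\p T$. The argument just given applies at each $P\in\Ass(T/I)$, and shows that $IT_P$ is generated by a regular sequence of length $\hgt\p$. Hence $\hgt P=\hgt\p$. For the converse, apply Theorem \ref{fibers} with the single class $\Ass(T/I)$.
\end{proof}

This yields an analogue of Lech's theorem for quotients of regular rings.

\begin{cor}
Suppose $T$ contains a field. Then $T$ is the completion of a domain that is a homomorphic image of a regular local ring if and only if, for every $P\in\Ass T$, we have $\dim T/P=\dim T$ and $T_P$ is a complete intersection.
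\end{cor}

\begin{proof}
If $T$ is the completion of $B/\p$ with $B$ regular local, then $\p\hat B$ is generated at each of its associated primes by a regular system of parameters of $B_\p$. This gives the conditions. Conversely, write $T=S/I$, where $S$ is a power series ring over a field and $I\ne0$. Corollary \ref{regular} gives a precompletion $B$ of $S$ and a prime $\p$ with $\p S=I$. Then $B$ is regular, and $B/\p$ has completion $T$.
\end{proof}

Theorem \ref{principle} also decides questions about nested primes, which Theorem \ref{fibers} leaves out.

\begin{ex}
\textit{Let $T=\mathbb C[[x,y,z]]$ and $I=(x,yz)$. Is there a precompletion with primes $\p$ and $\mathfrak q$ such that $\p T=I$ and $\mathfrak qT=(xyz)$? What if we ask for $\mathfrak qT=(xy)$?}

For the first question, take $\cI=\{I,(xyz)\}$. The class $\{(x,y),(x,z)\}$ has the model $\mathbb Q[[U,V]]$, with $U\mapsto x$ and $V\mapsto yz$. The class $\{(x),(y),(z)\}$ has the model $\mathbb Q[[U]]$, with $U\mapsto xyz$. As in the proof of Theorem \ref{fibers}, the contractions of the two classes extend to $I$ and $(xyz)$. So the answer is yes.

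For the second question, $\m_W$ would have to generate the maximal ideals at both $(x,y)$ and $(x,z)$, where $W=\widehat{A_\p}$. The ideal $(xy)$ would then have the same order at these two primes. Its orders are $2$ and $1$, so the answer is no. By Corollary \ref{regular}, each of $I$ and $(xy)$ alone is extended from a prime.
\end{ex}

\section{\textsc{The Excellent Case}}\label{excellent}

We now ask when the ring realizing a pattern can be excellent. Recall that a homomorphism is \emph{regular} if it is flat with geometrically regular fibers. We say that $k$ is \emph{$F$-finite} if it has characteristic $p>0$ and $[k:k^p]<\infty$.

\begin{defin}
A model is \emph{regular} if all the maps $W\to E_P\leftarrow T_P$ are regular. When $k$ is $F$-finite and $p\in P$, we also require $E_P=\widehat{T_P}$.
\end{defin}

We use three known results.
\begin{enumerate}
\item[(a)] A flat local homomorphism from a complete local ring is regular if its closed fiber is geometrically regular \cite{An1}.
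\item[(b)] Let $F$ be a regular local ring with residue field $\ell$, containing a field $\kappa$ of characteristic $p$. Then $F$ is geometrically regular over $\kappa$ if and only if $\Omega_\kappa\otimes\ell\to\Omega_F\otimes\ell$ is injective \cite[$0_{\rm IV}$, 22.5.8]{EGA}. Here $\Omega$ denotes absolute differentials.
\item[(c)] The relative Frobenius of a regular homomorphism of Noetherian $\mathbb F_p$-algebras is flat \cite{Radu,An2}.
\end{enumerate}

The closed fiber $F_P=E_P/\m_WE_P$ does not change under enlargement. So by (a), every enlargement of a regular model of residue characteristic zero is regular. In residue characteristic $p$, by (a) and (b), an enlargement $W'$ is regular exactly when
\begin{equation}\label{inj}
\Omega_{\kappa_{W'}}\otimes\ell_P\longrightarrow\Omega_{F_P}\otimes\ell_P\quad\text{is injective for all }P\text{ in the class.}
\end{equation}
This condition passes to unions, so Lemma \ref{models}(3) preserves regularity.

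Lemma \ref{models}(1) can also be made to preserve regularity. Whenever the residues of a finite tuple are linearly dependent over $\kappa_W^p$, we add lifts of the $p$th roots of the coefficients of one such relation. Then $\kappa_W$ is separable over $\kappa_{W_0}$, and \eqref{inj} holds for $W_0$.

It remains to adapt Lemma \ref{key}, and for this we need two refinements of Lemma \ref{avoid}. In both, $\theta$, $\cP$ and $Z_P$ are as in that lemma, and $k$ has characteristic $p$. We also fix $x\in M$ lying in no member of $\cP$, which exists by Lemma \ref{avoid}.

\begin{lem}\label{infinite}
Suppose $[k:k^p]$ is infinite. For each $P\in\cP$ containing $p$, let $\Delta_P\subseteq\kappa(P)$ have at most $\theta$ elements. Then there is $\lambda\in T$ that avoids $Z_P$ for all $P\in\cP$, and avoids $\kappa(P)^p(\Delta_P)$ for all $P\in\cP$ containing $p$.
\end{lem}

\begin{proof}
Take the representatives $\Sigma$ from the image of a Cohen ring of $k$ in $T$. Choose $b_1,b_2,\ldots\in\Sigma$ with residues linearly independent over $k^p$. For nonzero $c\in\Gamma_x$, put $\gamma_c=\sum_{n\ge1}b_nc^{pn}$.

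If $p\in P$, then $T/P$ is finite over a power series ring $S=k[[x,z_2,\dots,z_d]]$ that contains the images of $\Sigma$ and $\Gamma_x$. A relation $\sum_ia_i^p\gamma_{c_i}=0$ with $a_i\in S$ and distinct $c_i$ reads
\[
\sum_nb_n\Bigl(\sum_ia_ic_i^n\Bigr)^p=0.
\]
Comparing coefficients of monomials gives $\sum_ia_ic_i^n=0$ for all $n\ge1$. By the Vandermonde determinant, all $a_i$ vanish. Thus the $\gamma_c$ are linearly independent over the $p$th powers of the fraction field of $S$. The field $\kappa(P)^p(\Delta_P)$ has dimension at most $\theta$ over that field of $p$th powers.

So at most $\theta$ values of $c$ are excluded, and some $\gamma_c$ meets the requirements at all $P$ containing $p$. Adding a suitable element of $p\Gamma_x$ takes care of the other primes.
\end{proof}

When $k$ is $F$-finite, the spaces $\Omega_{F_P}\otimes\ell_P$ are finite-dimensional, and we cannot keep adjoining elements with independent differentials. Instead we adjoin an element together with all its Frobenius components. In this case $T/pT$ is finite over its subring of $p$th powers. Choose $g_0=1,g_1,\dots,g_e\in T$ so that
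\[
\Psi(X_*,X_0,\dots,X_e)=pX_*+\sum_{\alpha=0}^eX_\alpha^pg_\alpha
\]
defines a surjection $T^{e+2}\to T$.

\begin{defin}
A \emph{tree} is a family of elements $\lambda_u\in T$, indexed by the finite words $u$ in the letters $*,0,\dots,e$, such that $\lambda_u=\Psi(\lambda_{u*},\lambda_{u0},\dots,\lambda_{ue})$ for all $u$. Its \emph{$m$th level} $\lambda^{(m)}$ is the tuple indexed by the words of length $m$, and its \emph{root} is $\lambda^{(0)}$. We abbreviate the defining relation to $\lambda^{(m)}=\Psi(\lambda^{(m+1)})$.
\end{defin}

\begin{lem}\label{tree}
Suppose $k$ is $F$-finite. For each $P\in\cP$ containing $p$, let $K_P\subseteq\kappa(P)$ be a subfield with at most $\theta$ elements. Then there is a tree with the following properties. If $P\in\cP$ contains $p$, the residues of each level are algebraically independent over $K_P$. If $P\in\cP$ does not contain $p$, the root avoids $Z_P$.
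\end{lem}

\begin{proof}
Order the words first by length and then lexicographically, with $*<0<\dots<e$. Put $N_u=l!$ if $u$ is the $l$th word. Fix a set-theoretic section $\delta$ of $\Psi$, applied coordinatewise. For a sequence $c=(c_1,c_2,\dots)\in\Sigma^{\mathbb N}$, define tuples $\sigma_n$ indexed by the words of length $n$ by
\[
\sigma_0=0,\qquad \sigma_n=\delta(\sigma_{n-1})+(c_nx^{N_u})_{|u|=n}.
\]
Then $\Psi(\sigma_{n+1})\equiv\sigma_n$ modulo $x^N$, where $N$ is the least $N_u$ with $|u|=n+1$. So the limits $\lambda^{(m)}(c)=\lim_n\Psi^{n-m}(\sigma_n)$ exist and form a tree. Suppose $c'$ first differs from $c$ at the index $n$, and put $\epsilon_u=\lambda_u(c')-\lambda_u(c)$. Then
\begin{equation}\label{gap}
\epsilon_u=(\text{unit})\cdot x^{N_u}\qquad\text{for }|u|=n.
\end{equation}

Call $D\subseteq\Sigma^{\mathbb N}$ \emph{discrete} if each of its members has an initial segment shared by no other member. We claim that the sequences violating the lemma lie in a union of at most $\theta$ discrete sets. Fix $P\in\cP$, and choose a discrete valuation $v$ on $\kappa(P)$ that is nonnegative on $T/P$ and positive on $x$.

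Suppose $p\in P$. Let $G$ be a nonzero polynomial over $K_P$ that vanishes at $\lambda^{(m)}(c)$ modulo $P$. Let $c'$ first differ from $c$ at an index $n\ge m$. Modulo $p$, the map $\Psi$ is additive and ignores $X_*$. Since $g_0=1$, equation \eqref{gap} gives
\[
v(\epsilon_u)=p^{n-m}N_{u0\cdots0}\,v(x)\qquad\text{for }|u|=m,
\]
where $u0\cdots0$ has length $n$. The ratio of any two of these values, larger over smaller, is at least $n$. Expand $G(\lambda^{(m)}(c'))=\sum_\gamma a_\gamma\epsilon^\gamma$ as a polynomial in the $\epsilon_u$. The coefficients $a_\gamma$ do not depend on $c'$ and are not all zero. For large $n$ the nonzero terms have distinct values, so the sum is nonzero. Hence the sequences at which $G$ vanishes form a discrete set.

Suppose $p\notin P$. By \eqref{gap}, the roots of the trees for $c$ and $c'$ differ by $p^n\epsilon_{*\cdots*}$ plus a multiple of $x^{N'}$, where $N'$ is the second smallest $N_u$ with $|u|=n$. For large $n$ the first term has the smaller value, so the roots differ modulo $P$. Hence the sequences whose root has a given residue form a discrete set. This proves the claim.

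It remains to see that $\theta$ discrete sets cannot cover $\Sigma^{\mathbb N}$. If $|k|\le\theta$, each of them has at most $\theta$ members, while $|\Sigma^{\mathbb N}|=|T|>\theta$. If $|k|>\theta$, choose $c_1,c_2,\dots$ in turn as follows. Whenever one of the discrete sets has exactly one member beginning with $c_1,\dots,c_{n-1}$, make $c_n$ different from the $n$th term of that member. The resulting sequence lies in none of the sets.
\end{proof}

\begin{lem}\label{regkey}
Suppose $T$ is equidimensional. If the models in Lemma \ref{key} are regular, then the enlargements can be chosen regular.
\end{lem}

\begin{proof}
For classes of residue characteristic zero, it is enough that $\lambda$ satisfy the independence condition in the proof of Lemma \ref{key}. Each choice below includes this condition. So we may assume that $k$ has characteristic $p$, and consider a class of primes containing $p$, with model $W$. All choices of elements of $T$ are made for all classes at once.

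\smallskip
\emph{Case 1: $[k:k^p]$ is infinite.} Let $U_P\subseteq\Omega_{E_P}\otimes\ell_P$ be spanned by the differentials of the elements of $W$ and of the coefficients of $\Phi_P$. Its dimension is at most $\theta$. The map $T_P\to E_P$ is formally smooth, so derivations $T_P\to\ell_P$ extend to $E_P$. Thus $\Omega_{T_P}\otimes\ell_P$ is a subspace of $\Omega_{E_P}\otimes\ell_P$. Its intersection with $U_P$ lies in the span of the differentials of a set $\Delta_P\subseteq T_P$ with at most $\theta$ elements.

Use Lemma \ref{infinite} to choose $\lambda_1,\dots,\lambda_s$ as in Lemma \ref{key}, with the further condition that the residue of $\lambda_i$ lies outside
\[
\kappa(P)^p(\Delta_P,\lambda_1,\dots,\lambda_{i-1}).
\]
Then the $d\lambda_i$ are linearly independent modulo $U_P$. Since $\Phi_P$ is surjective, the differentials of the coordinates of $\Phi_P(\lambda)$ are independent in $\Omega_{F_P/\kappa_W}\otimes\ell_P$. So the enlargement of Lemma \ref{models}(2) satisfies \eqref{inj}.

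\smallskip
\emph{Case 2: $[k:k^p]=p^\rho$ is finite.} Here $E_P=\widehat{T_P}$ and $\ell_P=\kappa(P)$. The field $\ell_P$ has $p$-rank $\rho+\dim T/P$, and $F_P$ is regular of dimension $\hgt P-\dim W$. By equidimensionality,
\[
\dim_{\ell_P}\Omega_{F_P}\otimes\ell_P=\rho+\dim T-\dim W.
\]
So the dimension of $\Omega_{F_P/\kappa_W}\otimes\ell_P$ is finite and independent of $P$. Choose elements of $\prod E_P$ whose differentials give a basis of this space for every $P$. After adding suitable $p$th powers, we may assume that their residues are algebraically independent over $\kappa_W$. Adjoining them by Lemma \ref{models}(2), we reduce to the case in which the maps \eqref{inj} are bijective for $W$.

Now $E_P/pE_P$ is finite over its $p$th powers and has no nonzero differentials over $W$. So the relative Frobenius of $W/pW\to E_P/pE_P$ is surjective, and by (c) it is an isomorphism. Let $w_1,\dots,w_f\in W$ minimally generate $W/pW$ as a module over itself through Frobenius. They then minimally generate each $E_P/pE_P$ in the same sense. The $g_\alpha$ also generate $E_P/pE_P$ in this sense. Put
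\[
\Theta(Y_*,Y_1,\dots,Y_f)=pY_*+\sum_iY_i^pw_i,
\]
and apply $\Theta$ and $\Psi$ to tuples coordinatewise.

We claim that there are polynomial maps $\Phi_m$ over $E_P$ such that
\[
\Phi_0=\Phi_P,\qquad\Theta\circ\Phi_{m+1}=\Phi_m\circ\Psi,
\]
and the Jacobian $D\Phi_m$ is surjective at every point with coordinates in $E_P$. Suppose $\Phi_m$ has been found, and write $X=(X_0,\dots,X_e)$. Modulo $p$, the map $\Phi_m(\Psi(0,X))$ is a polynomial in the $p$th powers of the variables. Expanding its coefficients in terms of the $w_i$ gives polynomial maps $H_1,\dots,H_f,H'$ with
\begin{equation}\label{expand}
\Phi_m(\Psi(0,X))=\sum_iH_i(X)^pw_i+pH'(X).
\end{equation}
By Taylor's formula, $\Phi_m(\Psi(X_*,X))=\sum_iH_i(X)^pw_i+pH_*(X_*,X)$ for a polynomial map $H_*$ satisfying
\[
H_*\equiv H'(X)+D\Phi_m(\Psi(0,X))\,X_*\pmod p.
\]
Put $\Phi_{m+1}=(H_*,H_1,\dots,H_f)$. Its Jacobian is block triangular, and the block $\partial H_*/\partial X_*$ is surjective. For the other diagonal block, substitute $X+t\xi$ in \eqref{expand} and compare coefficients of $t^p$. This gives
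\[
\sum_i(DH_i\,\xi)^pw_i\equiv D\Phi_m(\Psi(0,X))\,\Psi(0,\xi)\pmod p.
\]
As $\xi$ varies, the right-hand side takes every value modulo $p$. Since the $w_i$ are minimal generators, $\xi\mapsto(DH_i\,\xi)_i$ is surjective. This proves the claim.

Let $K_P$ be generated by $\kappa_W$ and the residues of the coefficients of all the $\Phi_m$. By Lemma \ref{tree}, choose $s$ trees in turn, each with levels independent over $K_P$ and over all the entries of the earlier trees. Let $\lambda^{(m)}$ now denote the union of their $m$th levels, and put $\lambda=\lambda^{(0)}$. The elements $\Phi_m(\lambda^{(m)})$, taken over all $P$ in the class, form a tuple $y^{(m)}$ in $\prod E_P$, and
\[
y^{(0)}=(\Phi_P(\lambda))_P,\qquad y^{(m)}=\Theta(y^{(m+1)}).
\]
The reduction of $\Phi_m$ has a Jacobian of full rank, so its coordinates are algebraically independent polynomials over $K_P$. Hence the residues of $y^{(m)}$ are algebraically independent over $\kappa_W$.

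The enlargements generated by the $y^{(m)}$ in Lemma \ref{models}(2) form a chain, because $\Theta$ has coefficients in $W$. Let $W'$ be their common enlargement from Lemma \ref{models}(3). The relations $y^{(m)}=\Theta(y^{(m+1)})$ show that $\kappa_{W'}=\kappa_{W'}^p(\kappa_W)$. So $\Omega_{\kappa_W}\otimes\ell_P\to\Omega_{\kappa_{W'}}\otimes\ell_P$ is surjective, and \eqref{inj} for $W$ implies \eqref{inj} for $W'$.
\end{proof}

With regular models available at every stage, excellence follows from Lemma \ref{build}(3).

\begin{thm}\label{exthm}
Suppose $T$ is equidimensional. A pattern in $T$ is realized by an excellent precompletion if and only if each of its classes has a regular model. Given regular models, the excellent precompletion can be chosen to satisfy (1) and (2) of Theorem \ref{principle}.
\end{thm}

\begin{proof}
If $A$ is excellent, the closed fibers of the maps $\widehat{A_\p}\to\widehat{T_P}$ are geometrically regular. So these maps form a regular model by (a).

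Conversely, carry out the proof of Theorem \ref{principle} with Lemma \ref{regkey} in place of Lemma \ref{key}. Then every system $\cW_\beta$ consists of regular models. Let $\mathfrak q$ be a prime of $A$, and let $L$ be a finite extension of $\kappa(\mathfrak q)$. We must show that $T\otimes_AL$ is regular.

Choose a module-finite $A$-algebra $B\subseteq L$ with fraction field $L$. For some $\beta$ we have $B=A\otimes_{A_\beta}B_\beta$, where $A_\beta=A(\cW_\beta)$ and $B_\beta$ is a module-finite $A_\beta$-algebra. Indeed, it suffices that $A_\beta$ contain the coefficients of a finite presentation of $B$ that includes a monic equation for each generator. Fix a module surjection $A_\beta^r\to B_\beta$.

Let $\mathfrak s$ be the radical ideal defining the singular locus of $T'=B_\beta\otimes T$, where tensor products are over $A_\beta$. For a model $W$ in $\cW_\beta$, let $\mathfrak s_W$ be the corresponding ideal of $B_\beta\otimes W$. Both loci are closed, since $T$ and $W$ are complete. The maps
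\[
B_\beta\otimes W\longrightarrow B_\beta\otimes E_P\longleftarrow T'
\]
are regular. Under a regular map, the singular locus pulls back to the singular locus, and radical ideals extend to radical ideals. So $\mathfrak s$ and $\mathfrak s_W$ generate the same ideal of $B_\beta\otimes E_P$. By flatness, the preimage of $\mathfrak s$ in $T^r$ is defined over $\cW_\beta$. By Lemma \ref{build}(3), $\mathfrak s$ is therefore generated by elements of $B$.

If $\mathfrak s=0$, then $T'$ is a nonzero reduced ring with empty regular locus, which is impossible. So $\mathfrak s$ contains a nonzero element of $B$, and the localization $T\otimes_AL$ of $T'$ is regular. Thus all formal fibers of $A$ are geometrically regular. Since $T$ is equidimensional, $A$ is universally catenary \cite[Theorem 31.6]{Mat}. Hence $A$ is excellent.
\end{proof}

\begin{cor}\label{exfibers}
In Theorem \ref{fibers}, the domain $A$ can be chosen excellent if and only if, in addition, $T$ is reduced and equidimensional and the maps in condition (3) can be chosen regular.

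In particular, in a power series ring over any field, a nonzero ideal $I$ of positive dimension is extended from a prime of an excellent precompletion if and only if $I$ is radical and unmixed.
\end{cor}

\begin{proof}
The completion of an excellent local domain is reduced and equidimensional. This gives necessity in both statements. For sufficiency, repeat the proof of Theorem \ref{fibers} using Theorem \ref{exthm}. The prime field is a regular model for $\Ass T$, since it is perfect and the rings $T_Q$ for $Q\in\Ass T$ are fields. For the second statement, the maps $F[[X_1,\dots,X_h]]\to\widehat{T_P}$ in Corollary \ref{regular} have fields as closed fibers when $I$ is radical. Since $F$ is perfect, they are regular.
\end{proof}

We end with the intrinsic form of the criterion in equal characteristic zero. Say that local rings are \emph{smoothly equivalent} if they admit regular local homomorphisms to one complete local ring. By the Cohen structure theorem, a regular local homomorphism of complete local $\mathbb Q$-algebras has the form
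\begin{equation}\label{cohen}
\kappa[[X]]/\mathfrak a\longrightarrow\ell[[X,Z]]/\mathfrak a\,\ell[[X,Z]].
\end{equation}
So in characteristic zero, smooth equivalence means that the completions become isomorphic as rings after enlarging coefficient fields and adjoining variables.

\begin{cor}\label{smooth}
Suppose $T$ is equidimensional and contains $\mathbb Q$. Let $C$ be a nonempty finite set of nonmaximal primes.
\begin{enumerate}
\item The set $C$ lies in one formal fiber of an excellent precompletion if and only if the rings $T_P$, for $P\in C$, are smoothly equivalent.
\item Suppose that this holds, that $T$ is reduced, and that the members of $C$ are incomparable and nonminimal. Let $h_0$ be the least dimension of a ring $W$ in a regular model for $C$, with $\cI=\emptyset$, and let $h\ge1$. Then $T$ is the completion of an excellent domain with a prime of height $h$ whose formal fiber has set of maximal elements $C$ if and only if
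\[
h_0\le h\le\min_{P\in C}\hgt P.
\]
There is at least one such $h$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the $T_P$ map regularly to a complete local ring $E$, then $W=E_P=E$ is a regular model, and Theorem \ref{exthm} applies. Conversely, suppose $C$ lies over a prime $\p$ of an excellent precompletion $A$. Write each map $\widehat{A_\p}\to\widehat{T_P}$ in the form \eqref{cohen}, using one presentation of $\widehat{A_\p}$. Choose an extension of $\kappa$ containing all the fields $\ell$, and take enough variables $Z$. This gives a ring to which every $T_P$ maps regularly.

(2) The inequalities are necessary, since $\widehat{A_\p}$ is a regular model and $A_\p\to T_P$ is flat. Apply Theorem \ref{exthm} to a regular model of dimension $h_0$. We obtain an excellent precompletion $A_0$ in which $C$ lies over a prime $\p_0$ of height at most $h_0$, and hence exactly $h_0$. In particular $h_0\le\min\hgt P$, so the stated range contains a positive integer.

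Let $h$ be a positive integer in this range. The ring $T_P/\p_0T_P$ is regular of dimension $\hgt P-h_0$. The members of $C$ are incomparable, so by the Chinese Remainder Theorem we can choose $z_1,\dots,z_{h-h_0}\in T$ that form part of a regular system of parameters in each of these rings. Let $W$ be the completion of $A_0[Z]_{(\p_0,Z)}$. The maps $W\to\widehat{T_P}$ given by $Z\mapsto z$ are flat with regular closed fibers, and hence are regular. Put
\[
I=\bigcap_{P\in C}\bigl((\p_0,z)T_P\cap T\bigr).
\]
This is an intersection of primes of height $h\ge1$, each contained in a member of $C$. So it contains a nonzerodivisor, and $I\widehat{T_P}=\m_W\widehat{T_P}$ for all $P\in C$. Corollary \ref{exfibers} now gives the required domain, with a prime $\p$ of height $\hgt I=h$.
\end{proof}

\begin{ex}
\textit{Let $T=\mathbb C[[x,y,z]]/\bigl((x-z)(y^2-xz^2)\bigr)$, with the singular primes $P_1=(y,z)$ and $P_2=(x-z,y^2-z^3)$. Is $\{P_1,P_2\}$ a formal fiber of an excellent domain with completion $T$?}

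We have
\[
\widehat{T_{P_1}}=\mathbb C((x))[[y,z]]/(y^2-xz^2),\qquad
\widehat{T_{P_2}}\cong\kappa(P_2)[[u,v]]/(uv).
\]
The first ring is a domain and the second is not, but both become the ordinary node after the coefficient field is enlarged. By Corollary \ref{smooth} with $h=1$, the answer is yes.

Now replace the factor $x-z$ by $x$, and $P_2$ by $(x,y)$. Then $T$ has a node at $P_1$ and a tacnode at $P_2$. The conductor is a radical ideal at the first prime but not at the second, and this property is invariant under smooth equivalence. So no excellent precompletion has $P_1$ and $P_2$ in the same fiber. On the other hand, $y$ is a nonzerodivisor and the associated primes of $T/yT$ are $P_1$ and $P_2$. Theorem \ref{fibers}, with $W=\mathbb Q[[y]]$, gives a nonexcellent domain that has $\{P_1,P_2\}$ as a formal fiber.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ALV} D. Aiello, S. Loepp and P. Vu, \emph{Formal fibers with countably many maximal elements}, Rocky Mountain J. Math. 45 (2015), 371--388.

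\bibitem{An1} M. Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. 13 (1974), 297--307.

\bibitem{An2} M. Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993), 643--646.

\bibitem{AKLLL} N. Arnosti, R. Karpman, C. Leverson, J. Levinson and S. Loepp, \emph{Semi-local formal fibers of minimal prime ideals of excellent reduced local rings}, J. Commut. Algebra 4 (2012), 29--56.

\bibitem{BELPT} D. Baron, A. Eltigani, S. Loepp, A. Perez and M. Teplitskiy, \emph{Controlling formal fibers of countably many principal prime ideals}, arXiv:2311.15797.

\bibitem{CL} P. Charters and S. Loepp, \emph{Semilocal generic formal fibers}, J. Algebra 278 (2004), 370--382.

\bibitem{CSWW} J. Chatlos, B. Simanek, N. G. Watson and S. X. Wu, \emph{Semilocal formal fibers of principal prime ideals}, arXiv:0911.4196.

\bibitem{DJLPR} A. Dundon, D. Jensen, S. Loepp, J. Provine and J. Rodu, \emph{Controlling formal fibers of principal prime ideals}, Rocky Mountain J. Math. 37 (2007).

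\bibitem{FJLMPS} S. M. Fleming, L. Ji, S. Loepp, P. M. McDonald, N. Pande and D. Schwein, \emph{Completely controlling the dimensions of formal fiber rings at prime ideals of small height}, arXiv:1604.04176.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 20, 24, 28, 32 (1964--1967).

\bibitem{H1} R. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. 337 (1993), 379--387.

\bibitem{H2} R. Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra 163 (1994), 538--567.

\bibitem{JKLMT} P. Jiang, A. Kirkpatrick, S. Loepp, S. Mack-Crane and S. Tripp, \emph{Controlling the generic formal fiber of local domains and their polynomial rings}, J. Commut. Algebra 7 (2015).

\bibitem{Lech} C. Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

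\bibitem{Loepp} S. Loepp, \emph{Characterization of completions of excellent domains of characteristic zero}, J. Algebra 265 (2003), 221--228.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Radu} N. Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. 37 (1992), 79--82.

\end{thebibliography}

\end{document}
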